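\documentclass[11pt]{article}

\usepackage[letterpaper,margin=1.15in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\calP}{\mathcal P}
\newcommand{\Round}{\textup{\textsc{Round}}}

\title{\bfseries A Short Proof of the $8/5$ Rounding for Half-Integral\\
Forest-BCR via Local Ratio and Demand Forests}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Alimi recently showed that a half-integral feasible point of the bidirected
cut relaxation for Steiner Forest (Forest-BCR) can be rounded in polynomial
time with a loss of at most $8/5$. We give a short, self-contained proof of
this theorem.

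Replace each half-unit of LP mass by an edge. One exchange argument shows
that the circuit rank of the resulting multigraph is at least the size of any
acyclic set of demands. Together with the degree sum, this implies that a
forest uses at most $4/5$ of the edges, provided that no Steiner vertex has
degree one or two. A local-ratio recursion that contracts one edge at a time
removes the proviso and handles arbitrary costs. The proof needs no
normalization of the LP point, flows, densest subgraphs, or polyhedral
theorems.
\end{abstract}

\section{Introduction}

An instance of \emph{Steiner Forest} consists of an undirected graph with
nonnegative edge costs and a list of vertex pairs, called demands. One seeks a
cheapest edge set that joins the two vertices of each demand by a path. The
approximation factor $2$ of Agrawal, Klein, and Ravi~\cite{AKR95} and Goemans
and Williamson~\cite{GW95} stood until the work of Ahmadi et
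al.~\cite{AGHJM25}, which was simplified by Gupta and Traub~\cite{GT26}.

Our subject is the cost of a forest relative to a linear program. Byrka,
Grandoni, and Traub~\cite{BGT26} studied Forest-BCR, a bidirected cut
relaxation in which demands choose their roots fractionally. They showed that
its integrality gap is at least $3/2$ and that its half-integral points can be
rounded within a factor $16/9$. Alimi~\cite{Alimi26} sharpened the analysis of
their algorithm to $8/5$. We reach the same factor with a more elementary
algorithm and a much shorter argument.

\subsection{Main result and structural idea}

\begin{theorem}[Main theorem; Alimi~\cite{Alimi26}]\label{thm:main}
A deterministic polynomial-time algorithm does the following. It receives a
finite undirected graph $G$, nonnegative rational edge costs $c$ in binary, a
finite demand list $\calP$, and an explicitly listed half-integral feasible
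point $(x,z)$ of Forest-BCR. It returns a forest $F$ that connects every
demand and satisfies
\[
  c(F)\le\frac85\,c(x).
\]
\end{theorem}

Let $H$ be the multigraph with one edge for each half-unit of $x$. Its cost is
$2c(x)$, so the task is to connect the demands with $4/5$ of the cost of $H$.
The structural idea is an exchange. Take an acyclic set $Q$ of demands and add
its members to $H$ as new edges. Then $2|Q|$ old edges can be deleted without
disconnecting anything, so $H$ has circuit rank at least $|Q|$.

\subsection{Why the factor is \texorpdfstring{$8/5$}{8/5}}

Suppose that $H$ has $m$ edges, $t$ terminals, and no Steiner vertex of degree
one or two. Let $F$ be any forest in $H$. We can choose $Q$ with $|Q|\ge t/2$,
and every terminal has degree at least two. The exchange and the degree sum
then give, respectively,
\[
  2m\ge2|F|+t
  \qquad\text{and}\qquad
  2m\ge3|F|-t.
\]
Their sum is $|F|\le\frac45m$, which settles the case of uniform costs. For
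general costs we subtract a uniform cost function, contract an edge whose cost
has dropped to zero, and recurse. A Steiner vertex of degree one or two is
also removed by changing costs and contracting an edge.

\subsection{Relation to the previous proofs}

Both \cite{BGT26} and \cite{Alimi26} first normalize the point in the metric
closure, by rerouting flow and splitting off arcs. They then find a densest
vertex set by submodular minimization, bound the cost of a tree on it through
the spanning-tree polytope, contract the set, and repeat. To show that the
density is at least $5/8$, Alimi classifies the terminals of degree two and
builds an auxiliary graph on the roots. In each of its components he combines
four estimates on cycles and overlaps of root supports.

We keep several ideas from these papers. The multigraph $H$, the degree bound
for terminals, the contraction of LP points, and the aim of eliminating
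Steiner vertices of degree two come from~\cite{BGT26}. Bounding circuit rank
through excess outdegree, and playing that bound against the degree sum, is
Alimi's idea. Our Lemma~\ref{lem:rank} is the counterpart
of~\cite[Lem.~4.1]{Alimi26}.

The recursion uses the local-ratio technique of Bar-Yehuda and
Even~\cite{BE85}, in the form for minimal solutions developed by Bafna,
Berman, and Fujito~\cite{BBF99} and applied to Steiner Forest by
Bar-Yehuda~\cite{BY00}. Adding connections between terminals in order to
discard other edges is in the spirit of the Bridge Lemma of Byrka, Grandoni,
Rothvo\ss, and Sanit\`a~\cite{BGRS13}. No result of these papers is assumed in
our proof.

\subsection{What becomes simpler}

Counting demands in place of degree-two terminals gives a rank bound that
holds for \emph{every} half-integral feasible point and treats all demands
alike. This removes the classification and the auxiliary graph. Since the
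bound needs no normal form, the only operation we apply to the LP point is
contraction, which plainly preserves feasibility. This removes normalization.
Finally, local ratio needs only a count on the whole graph, so there is no
dense subset to find.

\subsection{Organization}

Section~\ref{sec:model} sets up the relaxation and reduces rounding to a bound
on the size of forests. Section~\ref{sec:rank} proves that bound and deduces
Theorem~\ref{thm:main}.

\section{Forest-BCR, layerings, and contraction}\label{sec:model}

\subsection{The relaxation and terminology}

Graphs may have parallel edges, and loops are discarded. A demand is a set of
two distinct vertices, and the list $\calP$ may contain repetitions. Vertices
that occur in a demand are \emph{terminals}, and the rest are \emph{Steiner
vertices}. An edge set is \emph{feasible} if it connects every demand. For a
function $w$ on edges we write $w(F)=\sum_{e\in F}w_e$.

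For $G=(V,E)$, let $\vec E$ consist of the two orientations of each edge, both
with the cost of that edge. Write $\delta^+(S)$ for the set of arcs leaving
$S$. Forest-BCR minimizes $c(x)=\sum_{r\in V}\sum_{a\in\vec E}c_ax^r_a$ over
$x,z\ge0$ subject to
\begin{align*}
  \sum_{r\in V}z^r_P&=1 &&(P\in\calP),\\
  x^r(\delta^+(S))&\ge z^r_P
  &&(r\in V,\ P\in\calP,\ S\subseteq V\setminus\{r\},\ S\cap P\ne\varnothing).
\end{align*}
The point $(x,z)$ is \emph{half-integral} if $2x$ and $2z$ are integral.

\subsection{Projection and layerings}

It is convenient to double these constraints and to let roots coincide. Let
$H$ be a multigraph and $\calP$ a list of demands on its vertices. A
\emph{layering} of $(H,\calP)$ consists of an orientation of $H$, a partition
of the arcs into possibly empty \emph{layers} $A_1,\dots,A_k$, a root
$r_i\in V(H)$ for each layer, and integers $y^i_P\ge0$, such that
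\begin{align}
  \sum_{i=1}^k y^i_P&=2 &&(P\in\calP),\label{eq:sum}\\
  |A_i\cap\delta^+(S)|&\ge y^i_P
  &&(1\le i\le k,\ P\in\calP,\ r_i\notin S,\ S\cap P\ne\varnothing).
  \label{eq:cut}
\end{align}
Roots need not be distinct, and they need not be terminals. We call
$(H,\calP)$ \emph{layered} if it has a layering. Degrees, forests, and
connectivity always refer to the undirected graph.

A half-integral feasible point $(x,z)$ gives a layered pair on the vertex set
$V$. For each $r\in V$, form a layer with root $r$ that has
$\min\{2x^r_a,2\}$ copies of each arc $a$, and put $y^r_P=2z^r_P$.
Condition~\eqref{eq:cut} is the doubled LP constraint, unless the truncation
affected an arc leaving $S$. In that case this arc alone supplies
$2\ge y^r_P$ copies. We call the resulting multigraph $H$ the
\emph{projection}. Giving each copy the cost of its original edge, we have
\begin{equation}\label{eq:projection}
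  c(E(H))\le2c(x)
  \qquad\text{and}\qquad
  |E(H)|\le4|V||E|.
\end{equation}

For an edge $e$ of $H$, the pair $(H/e,\calP/e)$ is obtained by identifying
the ends of $e$ and dropping every edge and demand whose two ends now
coincide. The remaining edges keep their names.

\begin{lemma}[Degrees and contraction]\label{lem:basic}
If $(H,\calP)$ is layered, then
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item every terminal has degree at least two, and
\item $(H/e,\calP/e)$ is layered for every edge $e$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $v\in P\in\calP$. Both $\{v\}$ and its complement meet $P$, and one of
them avoids $r_i$. By~\eqref{eq:cut}, at least $y^i_P$ arcs of $A_i$ are
incident with $v$. Sum over $i$ and use~\eqref{eq:sum}.

(ii) Keep the layers and the numbers $y^i_P$ for the surviving edges and
demands, and replace each root by its image. If a vertex set of $H/e$ avoids
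the image of $r_i$ and meets the image of $P$, then its preimage avoids $r_i$,
meets $P$, and has the same outgoing arcs. So \eqref{eq:cut} persists.
\end{proof}

\subsection{Local-ratio contraction}

The procedure below takes a layered pair and costs $c\ge0$. It never looks at
the layering. We write $\mathbf1_e$ for the indicator vector of an edge $e$
and $\mathbf1$ for the all-ones vector on $E(H)$.

\medskip
\noindent\textbf{Procedure $\Round(H,\calP,c)$.}
\begin{enumerate}[itemsep=.15em,topsep=.25em]
\item If no demand is left, return $\varnothing$.
\item Choose an edge $e$ and a vector $w$ by the first rule that applies.
  \begin{enumerate}[label=(\alph*),itemsep=0pt,topsep=.15em]
  \item Some Steiner vertex has exactly one incident edge $e$. Put
        $w=c_e\mathbf1_e$.
  \item Some Steiner vertex has exactly two incident edges $e,f$. Put
        $w=c_e(\mathbf1_e-\mathbf1_f)$.
  \item Let $e$ be a cheapest edge of $H$. Put $w=c_e\mathbf1$.
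  \end{enumerate}
\item Put $c'=c-w$ and compute $F'=\Round(H/e,\calP/e,c')$.
\item Return an inclusion-minimal feasible subset $F$ of $F'\cup\{e\}$.
\end{enumerate}
Ties are broken by a fixed order. Call $(H,\calP)$ \emph{reduced} if no
Steiner vertex has degree one or two. Rule~(c) is used exactly for reduced
pairs.

\begin{lemma}[Local-ratio contraction]\label{lem:round}
Let $\alpha\ge0$ be such that, in every reduced layered pair $(H,\calP)$,
every forest has at most $\alpha|E(H)|$ edges. Then, for every layered pair
and all costs $c\ge0$, $\Round$ returns a feasible forest $F$ with
$c(F)\le\alpha\,c(E(H))$.
\end{lemma}

\begin{proof}
We use induction on $|V(H)|$. The claim is clear if there is no demand.
Otherwise $H$ has an edge by Lemma~\ref{lem:basic}(i), so Step~2 is well
defined. Each rule gives $c'\ge0$ and $c'_e=0$. By
Lemma~\ref{lem:basic}(ii), the induction hypothesis applies to the recursive
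call. Thus $F'$ is feasible in $H/e$, and hence $F'\cup\{e\}$ is feasible in
$H$. Moreover,
\begin{equation}\label{eq:residual}
  c'(F)\le c'(F')\le\alpha\,c'(E(H/e))\le\alpha\,c'(E(H)).
\end{equation}

Being minimal, $F$ is a forest in which no Steiner vertex is a leaf. We claim
that
\begin{equation}\label{eq:local}
  w(F)\le\alpha\,w(E(H)).
\end{equation}
Under rule~(a) we have $e\notin F$, so the left side is zero and the right
side is nonnegative. Under rule~(b), $F$ contains both $e$ and $f$ or neither,
so both sides are zero. Under rule~(c) the pair is reduced, so
$w(F)=c_e|F|\le\alpha\,c_e|E(H)|$. Adding \eqref{eq:residual} and
\eqref{eq:local} completes the induction.
\end{proof}

\section{Circuit rank and the \texorpdfstring{$4/5$}{4/5} forest bound}
\label{sec:rank}

It remains to verify the hypothesis of Lemma~\ref{lem:round} for
$\alpha=4/5$. From now on we regard demands as additional undirected edges on
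$V(H)$, distinct from the edges of $H$.

\begin{lemma}[Demands force circuit rank]\label{lem:rank}
Let $(H,\calP)$ be layered, let $m=|E(H)|$, and let $Q\subseteq\calP$ be
acyclic. Then every forest $F\subseteq E(H)$ satisfies $|F|\le m-|Q|$.
\end{lemma}

\begin{proof}
Write $V=V(H)$ and fix a layering.

\smallskip
\noindent\emph{One layer.}
Fix $i$. Let $U$ consist of $r_i$ and all vertices that have a directed path
to $r_i$ in $A_i$. Let $B_i$ be the set of arcs of $A_i$ with both ends in
$U$, and let $Q_i=\{P\in Q:y^i_P>0\}$. No arc of $A_i$ leaves $V\setminus U$,
so by~\eqref{eq:cut} every demand of $Q_i$ lies inside $U$. Since $(U,B_i)$ is
connected and $Q_i$ is acyclic, we can extend $Q_i$ by edges of $B_i$ to a
spanning tree $T_i$ on $U$.

Root $T_i$ at $r_i$, ignoring orientations. Each edge of $T_i$ is then the
parent edge of exactly one vertex $v\in U\setminus\{r_i\}$. Let $d(v)$ be the
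number of arcs of $B_i$ with tail $v$. We always have $d(v)\ge1$, because $v$
has a directed path to $r_i$. If the parent edge of $v$ is a demand $P$, then
also $d(v)\ge y^i_P$. Indeed, the set $(V\setminus U)\cup\{v\}$ avoids $r_i$
and meets $P$, and the arcs of $A_i$ leaving it are exactly those counted by
$d(v)$. Summing over $v$ gives
\[
  |B_i|\ \ge\ \sum_{v\in U\setminus\{r_i\}}d(v)
       \ \ge\ |T_i\cap B_i|+\sum_{P\in Q_i}y^i_P,
  \qquad\text{so}\qquad
  |B_i\setminus T_i|\ \ge\ \sum_{P\in Q}y^i_P.
\]

\noindent\emph{All layers.}
Obtain $H'$ from $H$ by adding $Q$ and deleting $B_i\setminus T_i$ for every
$i$. The layers are disjoint, so by~\eqref{eq:sum} at least $2|Q|$ edges are
deleted, and $|E(H')|\le m-|Q|$. Disjointness also shows that $H'$ contains
every tree $T_i$. Hence the ends of each deleted edge remain connected, and
$H'$ has no more components than $(V,F)$. The former has at least
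$|V|-|E(H')|$ components and the latter has exactly $|V|-|F|$. Therefore
$|F|\le|E(H')|\le m-|Q|$.
\end{proof}

\begin{theorem}[The $4/5$ forest bound]\label{thm:count}
In a reduced layered pair $(H,\calP)$, every forest $F\subseteq E(H)$
satisfies $|F|\le\frac45|E(H)|$.
\end{theorem}

\begin{proof}
Let $H$ have $m$ edges, $t$ terminals, and $n$ nonisolated vertices. A maximal
acyclic set $Q$ of demands touches every terminal, so $|Q|\ge t/2$.
Lemma~\ref{lem:rank} gives
\[
  2m\ge2|F|+t.
\]
Terminals have degree at least two by Lemma~\ref{lem:basic}(i), and the other
$n-t$ nonisolated vertices have degree at least three. Since $|F|\le n$,
\[
  2m\ge2t+3(n-t)\ge3|F|-t.
\]
Adding the two inequalities yields $4m\ge5|F|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Build the projection $H$ of $(x,z)$ and run $\Round(H,\calP,c)$. By
Theorem~\ref{thm:count}, Lemma~\ref{lem:round}, and \eqref{eq:projection}, the
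result is a feasible forest $F$ with
\[
  c(F)\le\frac45\,c(E(H))\le\frac85\,c(x).
\]
A forest contains at most one copy of each edge of $G$, so $F$ is a feasible
forest of the same cost in $G$.

By~\eqref{eq:projection}, $H$ has polynomial size. There are at most $|V|$
calls. Apart from its recursive call, each one scans the graph, performs one
contraction, and carries out Step~4 by testing each edge of $F'\cup\{e\}$ once
for deletion. If $D$ is the product of the input denominators, all costs
remain nonnegative integer multiples of $1/D$. Their sum never grows, because
$w(E(H))\ge0$ under each rule. All numbers therefore have polynomial bit
length, and the algorithm runs in deterministic polynomial time.
\end{proof}

\begin{remark}[Density and tightness]
Theorem~\ref{thm:count} also gives the density bound
of~\cite[Thm.~4.2]{Alimi26}, since the normalized points considered there have
reduced projections. Applied to a maximal forest, it yields a component with
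$n'\ge2$ vertices and $m'\ge\frac54(n'-1)$ edges, hence with LP mass at least
$\frac58(n'-1)$. Conversely, the family of~\cite[Sec.~5]{Alimi26} has
connected reduced projections with $4q$ vertices and $5q$ edges for all
$q\ge3$. So the constant in Theorem~\ref{thm:count} is best possible.
\end{remark}

\section{Conclusion}

The factor $8/5$ is the result of adding two inequalities, a rank bound and a
degree sum. The rank bound survives every contraction, which lets a
local-ratio recursion carry the count over to arbitrary costs. We have not
improved the constant. Because Theorem~\ref{thm:count} is tight, an
improvement along these lines would have to use more about the returned edge
set than its being a forest.

\end{document}
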